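\documentclass[11pt,english]{smfart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremBS}{Theorem BS}
\newtheorem*{theoremV}{Theorem V}
\newtheorem*{theoremF}{Theorem F}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Rational numbers with periodic expansions in Salem bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt conjectured in 1980 that the greedy expansion of every rational number in a Salem base is eventually periodic. We prove that this becomes true when an arbitrarily small proportion of the digits may be chosen non-greedily, and that this property characterizes Pisot and Salem numbers. The digits $0,1,\ldots,2\lfloor\beta\rfloor$ are enough, and for $\beta<\sqrt2$ only $0$ and $1$ are needed. For the same alphabets we obtain a Galois type theorem: whether an element of $\Q(\beta)$ has a purely periodic expansion is decided by linear inequalities on its two real conjugates, and its complex conjugates play no role.
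\end{abstract}

\maketitle

\section{Introduction}

Long division of $p$ by $q$ must fall into a cycle, because it can produce only finitely many remainders. Lagrange's theorem on the continued fractions of quadratic numbers rests on a similar finiteness, and Galois completed it by showing that the position of the conjugate decides whether the period starts at once. One would like to have both results for expansions in a real base $\beta>1$.

The greedy expansion of $x\in[0,1)$, introduced by R\'enyi~\cite{Renyi}, is $x=\sum_{n\ge1}a_n\beta^{-n}$ with $a_n=\lfloor\beta T_\beta^{n-1}(x)\rfloor$, where $T_\beta(x)=\beta x\bmod 1$. An algebraic integer $\beta>1$ whose other conjugates lie in the closed unit disc is a \emph{Salem number} if one of them has modulus $1$, and a \emph{Pisot number} otherwise. The following result is due to Bertrand~\cite{Bertrand} and Schmidt~\cite{Schmidt}.

\begin{theoremBS}
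If $\beta$ is a Pisot number, every element of $\Q(\beta)\cap[0,1)$ has an eventually periodic greedy expansion. If every rational number in $[0,1)$ has an eventually periodic greedy expansion, then $\beta$ is a Pisot or a Salem number.
\end{theoremBS}

Schmidt conjectured that the first assertion also holds for Salem numbers. To our knowledge, this has not been decided for a single Salem number. The difficulty is that the complex conjugates of the remainders move like a random walk, and nothing keeps them bounded. The known results mainly concern the expansion of $1$. It is eventually periodic in degree~$4$ (Boyd~\cite{Boyd4}) and for a positive proportion of the powers of any Salem number (Akiyama and Hichri~\cite{AH}), while a heuristic of Boyd~\cite{Boyd6} suggests that periodicity fails in degree $8$ and higher.

Baker, Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{BMPV} asked what happens if the greedy algorithm is given up altogether. After work of Kala and V\'avra~\cite{KV}, V\'avra~\cite{Vavra} answered their question for all algebraic bases. In particular, he proved the following.

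\begin{theoremV}
For every Salem number $\beta$ there is a finite set $\mathcal A\subset\Z$ such that every element of $\Q(\beta)$ equals $\sum_{n\ge -L}a_n\beta^{-n}$ for some $L$ and some eventually periodic sequence $(a_n)$ over $\mathcal A$.
\end{theoremV}

The alphabet given by his proof is large, and the representations are unrelated to $T_\beta$. Our first aim is to show that almost nothing of the greedy algorithm has to be given up.

\medskip

Let $m$ be a positive integer and set $M:=m/(\beta-1)$. An \emph{$m$-expansion} of $x$ is a sequence $(a_n)_{n\ge1}$ over $\{0,\ldots,m\}$ with $x=\sum a_n\beta^{-n}$. Its \emph{remainders} are $x_0=x$ and $x_n=\beta x_{n-1}-a_n\in[0,M]$. The digit $a_n$ is \emph{greedy} if $x_{n-1}$ and $x_n$ both lie in $[0,1)$, so that $x_n=T_\beta(x_{n-1})$. We work under the redundancy condition
$$
{\rm (R)}:\qquad m\ge2\lfloor\beta\rfloor,\qquad\text{or}\qquad m=1\ \text{ and }\ \beta<\sqrt2 .
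$$

\begin{theorem}\label{th1}
Let $\beta>1$ be a real number and let $m$ satisfy {\rm (R)}. The following are equivalent.
\begin{itemize}
\item[(i)] $\beta$ is a Pisot or a Salem number.
\item[(ii)] For every $\eps>0$, every rational $x\in[0,1)$ has an eventually periodic $m$-expansion in which, for every $N\ge1$, at most $\eps N$ of the first $N$ digits are not greedy.
\end{itemize}
In that case, {\rm (ii)} holds for all $x\in\Q(\beta)\cap[0,1)$.
\end{theorem}

Schmidt's conjecture is the same statement with $\eps=0$, and we do not settle it. For Salem numbers below $\sqrt2$, such as Lehmer's number $1.17628\cdots$, Theorem~\ref{th1} uses no digit outside the greedy alphabet $\{0,1\}$.

\medskip

We turn to pure periodicity. For a Pisot unit, Ito and Rao~\cite{IR} described the purely periodic greedy expansions by means of a domain, usually fractal, which involves all the conjugates. Adamczewski, Frougny, Siegel and Steiner~\cite{AFSS} used it to determine the cubic bases in which all small positive rationals are purely periodic. Salem bases drop out of their study because of the sign of one conjugate. Indeed, $1/\beta$ is then a conjugate of $\beta$. If $x\mapsto x'$ denotes the automorphism of $\Q(\beta)$ with $\beta'=1/\beta$, every purely periodic $x>0$ satisfies $x'<0$. We prove that, under (R), this conjugate is the only obstruction.

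\begin{theorem}\label{th2}
Let $\beta$ be a Salem number, let $m$ satisfy {\rm (R)} and let $0<x<M$. Then $x$ has an eventually periodic $m$-expansion if and only if $x\in\Q(\beta)$. It has a purely periodic $m$-expansion if and only if
$$
x\in\Q(\beta)\qquad\text{and}\qquad-\beta M<x'<0 .
$$
\end{theorem}

Thus, in every degree, a plane rectangle takes the place of the fractal domain. Centering the alphabet gives a counterpart of Schmidt's theorem~\cite{Schmidt} that all rationals in $(0,1)$ are purely periodic in the golden ratio base.

\begin{corollary}\label{cor}
Let $\beta$ be a Salem number. Every rational number in $[-1,1]$ equals $\sum_{n\ge1}a_n\beta^{-n}$ for a purely periodic sequence of integers with $|a_n|\le\lfloor\beta\rfloor$.
\end{corollary}

For the proofs, we arrange the possible remainders into a directed graph drawn in the space of the complex conjugates. We equip this graph with an incompressible flow, obtained by superposing two random expansions, one of them read backwards. The mass of the set of remainders reachable from a given one then increases at a rate comparable to its perimeter, and this set ends up occupying most of the mass near any prescribed place. This growth mechanism is adapted from the work of Burago, Ivanov and Novikov~\cite{BIN1,BIN2} on controllability in incompressible fluids.

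\section{Expansions with redundant digits}

\noindent{\bf\itshape Convention.} --- Until the proof of Theorem~\ref{th1}, $\beta$ is a Salem number of degree $2g+2$ and $m$ satisfies (R), so that $M>1$. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless otherwise stated, they depend only on $\beta$ and $m$.

\medskip

The number $\beta$ is a unit. Its conjugates are $\beta$, $1/\beta$ and $g\geq 1$ pairs $\alpha_i,\overline{\alpha_i}$ of non-real numbers of modulus $1$. Let $z:\Q(\beta)\to\CC^g$ be the ring homomorphism with $z(\beta)=\alpha:=(\alpha_1,\ldots,\alpha_g)$. Products in $\CC^g$ are taken coordinatewise, and we identify $\CC^g$ with $\R^D$, where $D:=2g$. Set
$$
S:=(0,M)^2,\qquad \delta(x):=\Big(x,-\frac{x'}{\beta}\Big),\qquad \Phi_a(x,y):=\Big(\beta x-a,\frac{y+a}{\beta}\Big)\quad(0\le a\le m).
$$
Then $\Phi_a(\delta(x))=\delta(\beta x-a)$, and the inequalities of Theorem~\ref{th2} say that $\delta(x)\in S$. Since $\beta M=M+m$, the maps $y\mapsto(y+a)/\beta$ send $(0,M)$ into itself, and likewise $[-1,M+1]$. For an interval $J$, put $\psi_J(x):=\operatorname{dist}(x,\R\setminus J)$, and let $\psi:=\psi_{[0,M]}$.

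\begin{lemma}\label{lem:entry}
There is a compact set $\Omega_0\subset S$ containing $[1/4,3/4]^2$ such that every $(x,y)\in(0,M)\times[-1,M+1]$ can be sent into $\Omega_0$ by at most $C(1+|\log\psi(x)|)$ maps $\Phi_a$, the first coordinate staying in $(0,M)$.
\end{lemma}

\begin{proof}
Let $K:=[(M-1)/2,(M+1)/2]$. At each step, take a digit $a$ nearest to $\beta x-M/2$. Then either $\beta x-a\in K$, or $\psi(\beta x-a)=\beta\psi(x)<(M-1)/2$. So the first coordinate enters $K$ within $C(1+|\log\psi(x)|)$ steps and stays there. From then on, runs of the digit $0$ or of the digit $m$ have length at most some constant $r$. After $l>r$ further steps, the second coordinate lies in $[\beta^{-r-1}-\beta^{-l},M-\beta^{-r-1}+\beta^{-l}]$. Take $l=r+2$.
\end{proof}

Condition (R) allows us to split an expansion into two, a device that is classical in the study of Bernoulli convolutions and of spectra (see~\cite{EK}). If $m\ge2\lfloor\beta\rfloor$, let $m_k:=\lfloor\beta\rfloor$ for all $k\in\Z$. If $m=1$, let $(m_k)_{k\in\Z}$ be either of the two sequences that alternate between $0$ and $1$. We call $(m_k)$ a \emph{splitting}, and we write digits as
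$$
a_k=c_k+d_k,\qquad 0\le c_k\le m_k,\quad 0\le d_k\le m-m_k .
$$
Recall that expansions in a base $b<n+1$ with digits $0,\ldots,n$ fill the interval $[0,n/(b-1)]$. Applying this with $b=\beta$ or $b=\beta^2$, we see that the sums $\sum_{k\ge1}c_k\beta^{-k}$ and $\sum_{k\ge1}d_k\beta^{-k}$ fill two non-degenerate intervals $J_1$ and $J_2$, with $J_1+J_2=[0,M]$.

We shall use the following theorem of Feng~\cite{Feng}.

\begin{theoremF}
Let $n$ be a positive integer and $1<b<n+1$. If $b$ is not a Pisot number, the values at $b$ of the polynomials with coefficients in $\{-n,\ldots,n\}$ are dense in $\R$.
\end{theoremF}

\begin{lemma}\label{lem:small}
Let $K\subset(0,M)$ be compact and let $\eta>0$. There is a non-zero $\theta\in\Z[\beta]$ such that each $t=\beta^{-j}\theta$, $0\le j\le2g+1$, has the following properties: $|\delta(t)|\le\eta$, and for every $x\in K$ the numbers $x$ and $x+t$ have $m$-expansions that agree from some index on and have all their remainders in $(0,M)$.
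\end{lemma}

\begin{proof}
Write $x\in K$ as $u_1+u_2$, with $u_i=x|J_i|/M\in J_i$. There is $\rho>0$ such that $\psi_{J_1}(u_1)\ge\rho$ for all $x\in K$ and all splittings. Choose $N\geq1$ with $M\beta^{1-N}<\min(\rho,\eta/2)$. Let $(b,n):=(\beta^2,1)$ if $m=1$, and $(b,n):=(\beta,\lfloor\beta\rfloor)$ otherwise. Theorem~F gives a polynomial $E$ with coefficients in $\{-n,\ldots,n\}$ such that $0<|E(b)|<\eta\beta^{-N-2g-1}/2$. Put $\theta:=\beta^{-N}E(1/b)$.

We have $0<|t'|<\eta/2$. Moreover, $t$ is a finite sum $\sum_{k\ge N}e_k\beta^{-k}$ with $|e_k|\le m-m_k$ for a suitable splitting. In particular $|t|<\eta/2$.

Expand $u_2$ with digits $d_k$. For $k\ge N$, modify these digits so that both $d_k$ and $d_k+e_k$ lie in $[0,m-m_k]$, and so that each of the inequalities $d_k>0$ and $d_k<m-m_k$ holds infinitely often. The value changes by less than $\rho$. Hence $x-\sum d_k\beta^{-k}$ lies in $J_1$, and we expand it with digits $c_k$. Then $(c_k+d_k)$ and $(c_k+d_k+e_k)$ are $m$-expansions of $x$ and $x+t$. Neither is eventually $0$ or eventually $m$, so their remainders lie in $(0,M)$.
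\end{proof}

\section{The graphs associated with a Salem number}

\begin{definition}
Fix $v\in\R^2$. For $(k,t)\in\Z\times\Z[\beta]$, set
$$
\pi(k,t):=\Phi_0^k(v)+\delta(t),\qquad\zeta(k,t):=\alpha^{-k}z(t).
$$
The vertices of the directed graph $G_v$ are the pairs $p=(k,t)$ with $\pi(p)\in S$. For $0\le a\le m$, there is an edge labelled $a$ from $(k,t)$ to $(k+1,\beta t-a)$ whenever both are vertices. We call $k$ the \emph{level} of $p$ and $\zeta(p)$ its \emph{position}, and we say that $p$ lies \emph{over} $\Omega$ if $\pi(p)\in\Omega$.
\end{definition}

Along an edge labelled $a$ that leaves level $k$, the point $\pi(p)$ is replaced by $\Phi_a(\pi(p))$, and the position changes by the bounded vector $-a\alpha^{-k-1}$. If $v=\delta(x)$ with $x\in\Q(\beta)$, then $\pi(k,t)=\delta(\beta^kx+t)$, so the paths from $(0,0)$ follow remainders of $x$.

We shall use two symmetries, both checked by direct substitution. First, $(j,s)\mapsto(k+j,\beta^jt+s)$ is an isomorphism from $G_{\pi(k,t)}$ to $G_v$ that preserves $\pi$. Second,
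\begin{equation}\label{eq:reverse}
(k,t)\longmapsto(-k,-t'/\beta)
\end{equation}
maps $G_{(v_1,v_2)}$ onto $G_{(v_2,v_1)}$, reverses all edges and exchanges the coordinates of $\pi$. Both maps act on positions by isometries. For \eqref{eq:reverse} the isometry is $\zeta\mapsto-\alpha^{-1}\overline\zeta$, because $z(t')=\overline{z(t)}$.

\begin{lemma}\label{lem:ud}
There is $\varrho>0$ such that, for every Riemann integrable function $h$ on $\R^2$ with bounded support,
$$
\frac1{\operatorname{vol}B}\sum_{t\,:\,\zeta(k,t)\in B}h(\pi(k,t))\longrightarrow\varrho\int h
$$
as the size of the ball or cube $B$ tends to infinity. The convergence is uniform in $v$, in $k$, and in the location and orientation of $B$.
\end{lemma}

\begin{proof}
The points $(\delta(t),z(t))$, $t\in\Z[\beta]$, form a lattice in $\R^2\times\CC^g$. Up to fixed non-zero factors, the coordinates of a vector of the dual lattice are conjugates of one element of $\Q(\beta)$. So no non-zero dual vector is orthogonal to $\CC^g$, and $\CC^g$ acts uniquely ergodically on the quotient torus. The lemma is then Weyl's uniform distribution theorem for model sets (see~\cite{Moody}).
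\end{proof}

In particular, $\delta(\Z[\beta])$ is dense in $\R^2$, and so is the image under $\delta$ of every coset of a non-zero principal ideal. At each level, a unit cube contains the positions of at most $C$ vertices. If $\Omega\subset S$ has non-empty interior, every large enough cube contains, at every level, the position of a vertex over $\Omega$.

We first connect the vertices without regard to orientation.

\begin{lemma}\label{lem:conn}
For every compact $\Omega\subset S$ and every $R>0$, there are an integer $r$ and a compact set $\Omega'\subset S$ with the following property. In any $G_v$, two vertices over $\Omega$ whose levels and positions differ by at most $R$ are joined by an undirected path of length at most $r$ lying over $\Omega'$.
\end{lemma}

\begin{proof}
By the first symmetry, we may assume that one vertex is $(0,0)$, so that $v\in\Omega$. The other then belongs to a finite set of pairs $(j,s)$, and for each pair the relevant $v$ form a compact set. A path in $G_v$ remains a path when $v$ is slightly moved. It is therefore enough to prove that any two vertices over $\Omega$ of a given $G_v$ lie in the same connected component.

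Choose $v_0\in S$ with first coordinate in $(1/\beta,M/\beta)$. We may assume that $\Omega$ is a closed square whose interior contains $v_0$, $\Phi_0(v_0)$ and $\Phi_1(v_0)$. Take $\eta>0$ and a compact $K\subset(0,M)$ such that $K^2$ contains all points within $(2g+2)\eta$ of $\Omega$. Let $\theta$ be given by Lemma~\ref{lem:small}. Two vertices $(k,s)$ and $(k,s+\beta^{-j}\theta)$ over $K^2$, with $0\le j\le2g+1$, then have a common descendant.

The numbers $\beta^{-j}\theta$ form a $\Z$-basis of $\theta\Z[\beta]$. Consider two vertices $(k,s)$ and $(k,s+\sum n_j\beta^{-j}\theta)$ over $\Omega$. Join $0$ to $(n_j)$ in $\Z^{2g+2}$ by unit steps, staying within sup-distance $1$ of the segment. Since $\Omega$ is convex, the corresponding pairs all lie over $K^2$. Hence the vertices $(k,s)$ over $\Omega$ with $s\equiv t\pmod\theta$ lie in a single component, which we denote by $\Gamma_k(t)$.

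By density, one of these vertices has $\pi(k,s)$ so close to $v_0$ that its edges labelled $0$ and $1$ both end over $\Omega$. Therefore
$$
\Gamma_k(t)=\Gamma_{k+1}(\beta t)=\Gamma_{k+1}(\beta t-1)
$$
for all $k$ and $t$. It follows that $\Gamma_k(t)=\Gamma_0(\beta^{-k}t)$, and that $\Gamma_0$ is invariant under translation by every power of $\beta$. Thus all the $\Gamma_k(t)$ coincide.
\end{proof}

\section{An incompressible flow}

In this section, we put positive weights on the edges so that, at every vertex, the incoming and outgoing weights balance. We begin with a standard construction of a Gibbs measure (compare~\cite{Bowen}), with a potential chosen to make the value of the expansion absolutely continuous.

\begin{lemma}\label{lem:gibbs}
Let $1<b<n+1$ and $J:=[0,n/(b-1)]$. There is a stationary random sequence $(c_k)_{k\in\Z}$ over $\{0,\ldots,n\}$ such that $\xi:=\sum_{k\ge1}c_kb^{-k}$ and $\omega:=(c_k)_{k\le0}$ have joint law
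$$
\psi_J(\xi)\,G(\xi,\omega)\,d\xi\,d\nu(\omega),
$$
where $\nu$ is a probability measure of full support on the space of all sequences $\omega$, and $G$ is continuous and positive on the product of $J$ with this space.
\end{lemma}

\begin{proof}
As $|J|>1$, the function $\Psi(x):=\sum_{a=0}^n\psi_J(bx-a)$ is positive in the interior of $J$. It equals $b\psi_J$ near the endpoints. So $\kappa:=\psi_J/\Psi$ extends to a positive Lipschitz function on $J$. The operator
$$
\mathcal Lu(x):=\frac1b\sum_{a=0}^n(\kappa u)\Big(\frac{x+a}b\Big)
$$
satisfies $\int\psi_J\mathcal Lu=\int\Psi\kappa u=\int\psi_Ju$. For large $A$, it thus preserves the compact convex set of positive functions $u$ on $J$ with $\int\psi_Ju=1$ and $u(x)\le e^{A|x-y|}u(y)$ for all $x,y$. By Schauder's theorem, it has a fixed point $u$ in this set.

The functions $q_a(x):=(\kappa u)((x+a)/b)/(bu(x))$ are positive and Lipschitz, and their sum is~$1$. Consider the Markov chain that moves from $x$ to $(x+a)/b$ with probability $q_a(x)$. The density $\psi_Ju$ is stationary, since
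$$
\sum_ab\,(\psi_Juq_a)(bx-a)=\Psi(x)\kappa(x)u(x)=\psi_J(x)u(x).
$$
Index the stationary chain backwards, writing $\xi_{k-1}=(\xi_k+c_k)/b$ for $k\in\Z$. Then $\xi_0=\xi$.

Given $\xi_0=x$, the law $\nu_x$ of $\omega$ gives to a cylinder the product of the corresponding factors $q_{c_{-j}}(\xi_{-j})$. For fixed $\omega$, a change of $x$ moves $\xi_{-j}$ by at most $b^{-j}|J|$, and the functions $\log q_a$ are Lipschitz. So $d\nu_x/d\nu_0$ is a uniformly convergent product, which is continuous and positive in $(x,\omega)$. Take $\nu:=\nu_0$ and $G:=u(x)\,d\nu_x/d\nu_0$.
\end{proof}

\begin{proposition}\label{prop:flow}
There are continuous functions $f_0,\ldots,f_m$ on $\R^2$, positive on $S$ and zero elsewhere, such that $f_a(x,y)=f_a(y,x)\le C\psi(x)\psi(y)$ and
\begin{equation}\label{eq:flow}
\sum_{a=0}^mf_a(\beta x-a,y)=\sum_{a=0}^mf_a(x,\beta y-a).
\end{equation}
\end{proposition}

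\begin{proof}
Fix a splitting. On the indices where $m_k>0$, let $(c_k)$ be given by Lemma~\ref{lem:gibbs}. On the indices where $m_k<m$, let $(d_k)$ be the \emph{time reversal} of an independent sequence given by that lemma. In both cases we use the appropriate alphabet, with $b=\beta^2$ if $m=1$ and $b=\beta$ otherwise. Put
$$
a_k:=c_k+d_k,\qquad X:=\sum_{k\ge1}a_k\beta^{-k},\qquad Y:=\sum_{k\ge1}a_{-k}\beta^{-k}.
$$
Write $X=X_1+X_2$ and $Y=Y_1+Y_2$ for the contributions of $(c_k)$ and $(d_k)$. Since $m_{-k}=m_k$, both $X_i$ and $Y_i$ range over $J_i$.

The variable $\omega:=((c_k)_{k\le0},(d_k)_{k\ge0})$ determines $a_0$, $X_2$ and $Y_1$. By Lemma~\ref{lem:gibbs}, the triple $(X_1,Y_2,\omega)$ has law $\psi_{J_1}(\xi_1)\psi_{J_2}(\xi_2)G(\xi_1,\xi_2,\omega)\,d\xi_1d\xi_2d\nu(\omega)$, with $G$ continuous and positive and $\nu$ of full support. Hence, on the event $a_0=a$, the pair $(X,Y)$ has density
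$$
f_a(x,y)=\int_{\{a_0=a\}}\psi_{J_1}(x-X_2)\,\psi_{J_2}(y-Y_1)\,G(x-X_2,y-Y_1,\omega)\,d\nu(\omega).
$$
This function is continuous, and it is at most $C\psi(x)\psi(y)$ because $J_1+J_2=[0,M]$. If $(x,y)\in S$, there is an $\omega$ with $a_0=a$ for which $x-X_2$ and $y-Y_1$ are interior to $J_1$ and $J_2$. So $f_a(x,y)>0$.

If $m=1$, we average over the two splittings. The sequence $(a_k)$ is then stationary in all cases, so that $((a_0+X)/\beta,Y)$ and $(X,(a_0+Y)/\beta)$ have the same law. Comparing their densities gives \eqref{eq:flow}. Finally, the functions $f_a(y,x)$ also satisfy \eqref{eq:flow}, so we may replace $f_a(x,y)$ by $f_a(x,y)+f_a(y,x)$.
\end{proof}

Let $w(x,y)$ be the common value of the two sides of \eqref{eq:flow}. The function $w$ is continuous, symmetric and positive exactly on $S$, and $w(x,y)\le C\psi(x)$. For a vertex $p$ with $\pi(p)=(x,y)$, put $w(p):=w(x,y)$, and give the edge $e$ labelled $a$ that leaves $p$ the \emph{flow} $f(e):=f_a(\beta x-a,y)>0$. By \eqref{eq:flow}, the total flow leaving $p$ and the total flow entering $p$ are both equal to $w(p)$.

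\section{Reachable vertices}

Both theorems will be deduced from the following result.

\begin{proposition}\label{prop:reach}
For every compact $\Omega\subset S$ there is a constant $C_\Omega$ with the following property. If $p$ and $q$ are vertices of some $G_v$ over $\Omega$, at levels $k$ and $l$, and
$$
l-k\ge C_\Omega\big(1+|\zeta(p)-\zeta(q)|\big),
$$
then there is a directed path from $p$ to $q$.
\end{proposition}

We measure sets of vertices with a slowly varying weight. Take any orthonormal affine coordinates $\xi_1,\ldots,\xi_D$ on the space of positions. For $0<\lambda<1$, set
$$
\varphi(\xi):=\prod_{i=1}^D\frac1{\cosh(\lambda\xi_i)},\qquad Z:=\varrho\int w\,\int\varphi ,
$$
and write $\varphi(p)$ for $\varphi(\zeta(p))$. The first derivatives of $\varphi$ are $O(\lambda\varphi)$ and its second derivatives are $O(\lambda^2\varphi)$. The \emph{mass} of a set of vertices is the sum of $w(p)\varphi(p)$ over this set. By Lemma~\ref{lem:ud}, as $\lambda\to0$, the vertices of one level over a fixed square $\Omega\subset S$ have mass
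\begin{equation}\label{eq:mass}
\Big(\frac{\int_\Omega w}{\int w}+o(1)\Big)Z .
\end{equation}

A set $F$ of vertices is \emph{closed} if every edge that starts in $F$ ends in $F$. We denote by $F_k$ the part of $F$ at level $k$, and by $\mu_k$ the mass of $F_k$.

\begin{lemma}\label{lem:growth}
There are $\lambda>0$, $c_0>0$ and an integer $H\ge1$ such that, for every $v$ and every choice of coordinates, each level has mass at most $1.01Z$, and every closed set satisfies the following for all $k$.
\begin{itemize}
\item[(a)] We have $\mu_{k+j}\ge0.9\,\mu_k$ for $0\le j\le H$.
\item[(b)] If $\mu_k\le2Z/3$ and $\mu_{k+j}\le4e^{\lambda j}\mu_k$ for all $j\ge0$, then $\mu_{k+H}\ge(1+c_0)\mu_k$.
\end{itemize}
\end{lemma}

\begin{proof}
We shall choose $H$ large, and then $\lambda$ small in terms of all the other parameters. In particular $\lambda H$ will be small, and the bound $1.01Z$ follows from \eqref{eq:mass}.

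An edge $e=(p,q)$ is \emph{entering} if $p\notin F$ and $q\in F$. Let $I_j$ be the sum of $f(e)\varphi(q)$ over the entering edges that leave level $j$. Since the flow is balanced and $F$ is closed,
\begin{equation}\label{eq:balance}
\mu_{j+1}-\mu_j=I_j+\sum_{p\in F_j}\Delta(p),\qquad\text{where}\quad\Delta(p):=\sum_{e=(p,q)}f(e)\big(\varphi(q)-\varphi(p)\big).
\end{equation}
We have $|\Delta(p)|\le C\lambda w(p)\varphi(p)$. Hence $\mu_{j+1}\ge(1-C\lambda)\mu_j$, which proves (a).

For (b), we may assume that $k=0$ and that $\mu_H\le1.05\mu_0$. By (a),
\begin{equation}\label{eq:between}
0.9\,\mu_0\le\mu_j\le1.17\mu_0\le0.78Z\qquad(0\le j\le H).
\end{equation}
Put $I:=I_0+\cdots+I_{H-1}$. An undirected path from $F$ to its complement contains an entering edge, and flows are bounded below over compact subsets of $S$. Lemma~\ref{lem:conn} thus yields the following.
\begin{itemize}
\item[$(*)$] Suppose that exactly one of two vertices over a compact $\Omega\subset S$ belongs to $F$, and that their levels and positions differ by at most $R$. Then there is an entering edge of flow at least $c(\Omega,R)>0$ within $r(\Omega,R)$ steps of them.
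\end{itemize}

\smallskip
\noindent\emph{Step 1: little mass lies near the boundary of $S$.} We claim that for every $\eps>0$ there is a closed square $\Omega_\eps\subset S$, independent of $F$, $H$ and $\lambda$, such that the vertices of $F_j$ not over $\Omega_\eps$ have mass at most $\eps\mu_0$ for $0\le j\le H$.

By Lemma~\ref{lem:entry} and the bound $w\le C\psi$, there is $\gamma>0$ such that each $p\in F_j$ has a descendant $p^*\in F_{j+\tau}$ over $\Omega_0$, for some $\tau\geq0$ with $w(p)\le Ce^{-\gamma\tau}$. At most $C(1+\tau)^D$ vertices $p\in F_j$ share the same $p^*$, and $\varphi(p)\le Ce^{C\lambda\tau}w(p^*)\varphi(p^*)$. By hypothesis, $\mu_{j+\tau}\le Ce^{\lambda\tau}\mu_0$. Hence, once $\lambda$ is small in terms of $\gamma$, the vertices of $F_j$ with $w(p)\le\eta$ have mass at most
$$
C\mu_0\sum_{\tau\ge0}\min(\eta,e^{-\gamma\tau})(1+\tau)^De^{\gamma\tau/2}.
$$
The series tends to $0$ with $\eta$, and $\{w\ge\eta\}$ is a compact subset of $S$. This proves the claim. Enlarging $\Omega_\eps$, we also require that $\int_{\Omega_\eps}w\ge0.95\int w$.

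\smallskip
\noindent\emph{Step 2: the entering flow is large.} We claim that
\begin{equation}\label{eq:inflow}
I\ge c_1\lambda H\mu_0
\end{equation}
for large $H$ and small $\lambda$, where $c_1>0$ depends only on $\beta$ and $m$.

In this step, we only consider vertices over $\Omega_{1/10}$. Partition the space of positions into coordinate cubes $Q_n$, $n\in\Z^D$, of a fixed side $R_1$, each containing such a vertex at every level. On $Q_n$, the function $\varphi$ is comparable to $\varphi_n:=\exp(-\lambda R_1\|n\|_1)$, and $\sum\varphi_n\le CZ$. Fix a level $j\in[0,H]$. A cube is \emph{occupied} if it contains a vertex of $F_j$. It is \emph{mixed} if its union with its neighbours contains vertices of level $j$ both in $F$ and outside $F$. Let $P$, $U$ and $E$ be the sums of $\varphi_n$ over the occupied, unoccupied and mixed cubes.

Step~1 and \eqref{eq:between} give $P\ge c\mu_0$. By \eqref{eq:mass} and \eqref{eq:between}, the vertices of level $j$ outside $F$ have mass at least $Z/10$. Each of them lies in an unoccupied or a mixed cube, so $U+E\ge cZ$.

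We now use the isoperimetric inequality for exponential weights. For $s>0$ and any bounded function $h$ on $\Z$, telescoping gives
$$
\sum_i|h(i)-h(0)|\,e^{-s|i|}\le\frac{e^s}s\sum_i|h(i+1)-h(i)|\,e^{-s|i|}.
$$
Let $\chi$ be the indicator of the occupied cubes, and let $N,N'$ be independent random points of $\Z^D$ with law proportional to $(\varphi_n)$. Two neighbouring cubes on which $\chi$ differs are both mixed. Passing from $N$ to $N'$ one coordinate at a time, we obtain
$$
\frac{2PU}{(P+U)^2}=\mathbb E\,|\chi(N)-\chi(N')|\le\frac C\lambda\cdot\frac E{P+U}.
$$
If $U\ge E$, then $U\geq c(P+U)$, and so $E\ge c\lambda\mu_0$. Otherwise $E\ge cZ$, and the same bound holds.

By $(*)$, every mixed cube at a level $j\in[r,H-r]$, where $r$ is a constant, provides a term of $I$ that is at least $c\varphi_n$. Each term is obtained a bounded number of times. Summing over $j$ gives \eqref{eq:inflow} when $H\ge4r$.

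\smallskip
\noindent\emph{Step 3: the drift is small.} Put $A(x,y):=\sum_aaf_a(\beta x-a,y)\le mw(x,y)$. For a vertex $p$ of level $j$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Delta(p)=-A(\pi(p))\,\langle\alpha^{-j-1},\nabla\varphi(p)\rangle+O\big(\lambda^2w(p)\varphi(p)\big).
\end{equation}
Fix $\eps>0$ and an integer $R$ that is large in terms of $\eps$, and let $H$ be a multiple of $R$. We estimate the sum of $\Delta(p)$ over $F_0\cup\cdots\cup F_{H-1}$. By Step~1, the vertices not over $\Omega_\eps$ contribute $O(\eps\lambda H\mu_0)$. We group the vertices of $G_v$ over $\Omega_\eps$ into \emph{boxes}, each defined by $R$ consecutive levels and a cube of side $R$, whose centre we denote by $\xi$.

Consider a box contained in $F$. Replacing $\nabla\varphi(p)$ by $\nabla\varphi(\xi)$ in \eqref{eq:taylor} costs $O(R\lambda^2w(p)\varphi(p))$. By Lemma~\ref{lem:ud}, the sum of $A(\pi(p))$ over one level of the box is $(\varrho\int_{\Omega_\eps}A+o(1))R^D$ as $R\to\infty$. The partial sums of $\sum_j\alpha^{-j-1}$ are bounded, since no $\alpha_i$ equals $1$. So the main terms add up to $o(R^{D+1})\lambda\varphi(\xi)$, whereas the box has mass at least $cR^{D+1}\varphi(\xi)$. For $R$ large, all these boxes together contribute $O(\eps\lambda H\mu_0+R\lambda^2H\mu_0)$.

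A box that meets both $F$ and its complement contributes $O_\eps(\lambda\varphi(\xi))$, and $(*)$ applies to it with some $r=r(\eps)$. The boxes of this kind whose levels lie in $[r,H-r]$ therefore contribute $O_\eps(\lambda I)$ in total. The others involve only $O_\eps(1)$ levels, and contribute $O_\eps(\lambda\mu_0)$.

\smallskip

Summing \eqref{eq:balance} over $0\le j<H$, we arrive at
$$
\mu_H-\mu_0\ge I-C\eps\lambda H\mu_0-C_\eps\big(\lambda I+\lambda\mu_0+\lambda^2H\mu_0\big).
$$
Choose $\eps$ with $C\eps\le c_1/8$, then $H$ with $C_\eps\le c_1H/8$, and finally $\lambda$ with $C_\eps\lambda\le\min(1/2,c_1/8)$. By \eqref{eq:inflow}, we get $\mu_H-\mu_0\ge c_1\lambda H\mu_0/8$. This proves (b) with $c_0:=\min(0.05,c_1\lambda H/8)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reach}]
Constants may now depend on $\Omega$. Centre the coordinates at $\zeta(q)$, and let $F$ consist of $p$ and its descendants. This set is closed, and $\mu_k\ge c\exp(-C|\zeta(p)-\zeta(q)|)$.

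Put $\gamma:=\min(\lambda,H^{-1}\log(1+c_0))$. Whenever $\mu_i\le2Z/3$, there is $j\ge1$ with $\mu_{i+j}\ge e^{\gamma j}\mu_i$. Indeed, either the second hypothesis of Lemma~\ref{lem:growth}(b) fails at $i$, or its conclusion holds. We iterate this from level $k$. Since masses never exceed $1.01Z$, we find a level
$$
k_1\le k+C\big(1+|\zeta(p)-\zeta(q)|\big)\qquad\text{with}\qquad\mu_{k_1}>2Z/3 .
$$

If $\mu_i\ge0.6Z$, then $\mu_{i+H}\ge0.6Z$. This follows from (a) when $\mu_i>2Z/3$, and otherwise from (b), whose second hypothesis holds because $4\mu_i>1.01Z$. Using (a) once more, we see that the descendants of $p$ have mass at least $0.54Z$ at every level $i\ge k_1$.

By \eqref{eq:reverse} and the symmetry of $w$, the same argument shows that the ancestors of $q$ have mass at least $0.54Z$ at every level $i\le l-C$. If $C_\Omega$ is large enough, some level satisfies both conditions. Its total mass is at most $1.01Z$, so it contains a descendant of $p$ that is an ancestor of $q$.
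\end{proof}

\section{Proof of Theorems~\ref{th1} and~\ref{th2}}

\begin{proof}[Proof of Theorem~\ref{th2}]
The value of an eventually periodic expansion lies in $\Q(\beta)$. If $x$ has a purely periodic expansion with period $a_1\cdots a_N$, then
$$
x=\frac{a_1\beta^{N-1}+\cdots+a_N}{\beta^N-1}\qquad\text{and}\qquad-\frac{x'}\beta=\frac{a_N\beta^{N-1}+\cdots+a_1}{\beta^N-1}.
$$
As $0<x<M$, the digits are neither all $0$ nor all $m$. Hence $\delta(x)\in S$.

Conversely, let $x\in\Q(\beta)$ with $\delta(x)\in S$. Since $\beta$ is a unit, it has finite order modulo a denominator of $x$. So there are arbitrarily large $N$ such that $t:=x-\beta^Nx$ belongs to $\Z[\beta]$. In $G_{\delta(x)}$, the vertices $(0,0)$ and $(N,t)$ both lie over the point $\delta(x)$, and their positions differ by at most $2|z(x)|$. For large $N$, Proposition~\ref{prop:reach} joins them by a directed path. Its labels satisfy $t=-\sum_{k=1}^N a_k\beta^{N-k}$, so they form the period of an $m$-expansion of $x$.

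Finally, let $x\in\Q(\beta)\cap(0,M)$. The rule used in Lemma~\ref{lem:entry} keeps the remainders $x_n$ in $(0,M)$, and the second coordinate of $\delta(x_n)$ eventually lies in $[-1,M+1]$. By that lemma, some remainder satisfies $\delta(x_n)\in S$. From there we continue with a purely periodic expansion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $m=2\lfloor\beta\rfloor$, so that $M>2$. For a rational $x\in[-1,1]$, we have $\delta(x+M/2)=(M/2+x,M/2-x/\beta)\in S$. Subtract $\lfloor\beta\rfloor$ from each digit of a purely periodic $m$-expansion of $x+M/2$.
\end{proof}

For Theorem~\ref{th1}, we need paths that follow $T_\beta$ most of the time. We know nothing about the drift of an individual greedy orbit, but Proposition~\ref{prop:reach} lets us move to a place where it is small on average. An edge is \emph{greedy} if the first coordinate of $\pi$ lies in $[0,1)$ at both of its ends. Put $W:=[1/4,3/4]^2\subset\Omega_0$, and fix $R_0$ such that every ball of radius $R_0$ contains, at every level, the position of a vertex over $W$.

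\begin{lemma}\label{lem:greedy}
For every $\eps>0$ there is an integer $L\ge1$ with the following property. If $p$ and $q$ are vertices of some $G_v$ over $\Omega_0$, at levels $k$ and $k+L$, with $|\zeta(p)-\zeta(q)|\le2R_0$, then some directed path from $p$ to $q$ has at most $\eps L$ non-greedy edges.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small and let $K$ be a large integer. We call $x\in[0,1)$ \emph{good} if its greedy digits satisfy
$$
\Big|\sum_{j=1}^Ka_j\alpha^{-j}\Big|\le\eta K\qquad\text{and}\qquad T_\beta^K(x)\ge\eta .
$$
The map $T_\beta$ preserves a probability measure whose density is bounded above and away from zero~\cite{Renyi}, and it is exact, hence mixing~\cite{Rokhlin}. It thus has no eigenvalue of modulus $1$ other than $1$. By the mean ergodic theorem, $K^{-1}\sum_{j\le K}a_j\alpha^{-j}$ tends to $0$ in $L^2$. So, for large $K$, the points that are not good form a finite union of intervals of total length at most $C\eta$. A vertex over $W$ is \emph{good} if the first coordinate of $\pi$ is good, and \emph{bad} otherwise.

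Put $C_1:=C_{\Omega_0}$ and $K':=K+\lceil2C_1\eta K\rceil$. Consider two vertices over $W$ that are $K'$ levels apart and whose positions differ by at most $2R_0$. For large $K$, Proposition~\ref{prop:reach} joins them. If the first is good, we can even start with $K$ greedy edges. Indeed, these move the position by at most $\eta K$. Lemma~\ref{lem:entry} then leads to a vertex over $\Omega_0$ in $O_\eta(1)$ steps, and for large $K$ enough levels remain to apply Proposition~\ref{prop:reach}. We fix such a $K$.

By Lemma~\ref{lem:ud}, there is $R$ such that every level has at most $C\eta R^D$ bad vertices with position within $R+R_0$ of $\zeta(p)$. Choose $\xi$ uniformly at random in the ball of radius $R$ about $\zeta(p)$. At any given level, the probability that some bad vertex lies within $R_0$ of $\xi$ is at most $C\eta$. Let $h:=\lceil C_1(1+R+3R_0)\rceil$, let $N$ be large, and consider the levels $k+h+iK'$ for $0\le i\le N$. For some $\xi$, at most $C\eta(N+1)$ of them have a bad vertex within $R_0$ of $\xi$.

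At each of these $N+1$ levels, take a vertex $p_i$ over $W$ within $R_0$ of $\xi$. With $L:=2h+NK'$, we can join $p,p_0,\ldots,p_N,q$ in this order, using at most
$$
2h+N(K'-K)+C\eta(N+1)K'
$$
non-greedy edges. For large $N$ this is at most $C\eta L$, with $C$ independent of $\eta$. It remains to choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Assume (i), and let $x\in\Q(\beta)\cap[0,1)$. By Theorem~BS, we may assume that $\beta$ is a Salem number. We may also assume that the greedy expansion of $x$ has infinitely many non-zero digits. There are then arbitrarily large $n$ such that $x_n=T_\beta^n(x)$ lies in $[1/\beta,1)$ and the second coordinate of $\delta(x_n)$ lies in $[-1,M+1]$. We keep the first $n$ greedy digits. By Lemma~\ref{lem:entry}, at most $\tau$ further digits lead to a remainder $u$ with $\delta(u)\in\Omega_0$, where $\tau$ does not depend on $n$.

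Let $L$ be given by Lemma~\ref{lem:greedy}. In $G_{\delta(u)}$, put $p_0:=(0,0)$, and for $i\ge1$ choose a vertex $p_i=(iL,t_i)$ over $W$ with $|\zeta(p_i)|\le R_0$. Join each $p_i$ to $p_{i+1}$ by Lemma~\ref{lem:greedy}. The remainder at $p_i$ is $u_i=\beta^{iL}u+t_i$. These numbers have a common denominator. Their conjugates are bounded, since $\delta(u_i)\in S$ and $|z(u_i)|\le|z(u)|+R_0$. Hence $u_i=u_j$ for some $i<j$.

Repeating forever the digits read between $p_i$ and $p_j$ gives an eventually periodic $m$-expansion of $x$. Among its first $N$ digits, the number of non-greedy ones is zero if $N\le n$, and at most $\tau+\eps(N+L)$ in general. If $n\ge L+\tau/\eps$, it is at most $2\eps N$ for all $N$. As $\eps$ is arbitrary, this proves (ii) and the last assertion.

\medskip

For the converse, we follow Schmidt~\cite{Schmidt}. Assume (ii). Two remainders of an eventually periodic expansion of $1/2$ are equal, and this gives a monic integer equation for $\beta$. Let $\gamma$ be a conjugate of $\beta$ with $|\gamma|>1$. For large $N$, take a rational $x\in[1/\beta,1/\beta+\beta^{-N})$ and apply (ii) with $\eps<1/N$. The first $N$ digits of the resulting expansion $(a_n)$ are greedy, so they are $1,0,\ldots,0$. Since $\sum a_nX^{-n}$ is a rational function over $\Q$ and the series converges for $|X|>1$, we also have $x=\sum a_n\gamma^{-n}$. Hence
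$$
\Big|\frac1\beta-\frac1\gamma\Big|\le\beta^{-N}+\frac{m\,|\gamma|^{-N}}{|\gamma|-1}.
$$
Letting $N$ tend to infinity, we get $\gamma=\beta$. So $\beta$ is a Pisot or a Salem number.
\end{proof}

\end{document}
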